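\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\hh}{\hat{\mathbf{h}}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bph}{\boldsymbol{\phi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\Tt}{\mathrm{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\rtr}{\rho^{\mathrm{tr}}}

\begin{document}

\title{An Exact Criterion for When Pilot Contamination Limits Massive MIMO}
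\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massive MIMO (multiple-input multiple-output) networks must reuse pilots, and the resulting pilot contamination can keep the spectral efficiency bounded as the number of antennas grows. MMSE combining is known to remove this bound if the channel covariance matrices have bounded spectral norms and are asymptotically linearly independent. In this work, we drop both assumptions. For arbitrary covariance matrices and any number of antennas, we determine the uplink spectral efficiency with MMSE combining up to an additive constant, which gives a necessary and sufficient condition for unbounded growth. When $N$ users share one pilot, it is the logarithm of a regularized distance between covariance matrices, up to $O(\log N)$ bits, and this order of the gap is optimal. In a multicell network with arbitrary pilots, that formula fails. The spectral efficiency is then the difference between two values of a log-determinant program, up to $O(N\log N)$ bits.
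\end{abstract}

\section{Introduction}

In Massive MIMO, a base station (BS) with $M$ antennas serves many user equipments (UEs) at once, using channel estimates obtained from uplink pilots. A coherence block only has room for a limited number of pilots, so different UEs must share them and their channel estimates become correlated. Marzetta \cite{Marzetta} showed that, with independent Rayleigh fading and maximum ratio combining, this pilot contamination makes the spectral efficiency (SE) saturate as $M\to\infty$. Single-cell minimum mean squared error (MMSE) combining also saturates \cite{Hoydis}. The limit disappears when the pilot-sharing UEs have covariance matrices with orthogonal supports \cite{Yin,Adhikary}.

Bj\"ornson, Hoydis, and Sanguinetti \cite{BHS17} discovered that much less is needed. For two UEs with covariance matrices $\R_1,\R_2$, they proved that MMSE combining gives an unbounded SE if the traces grow linearly with $M$, the spectral norms stay bounded, and $\min_\lambda\|\R_1-\lambda\R_2\|_F^2$ grows linearly with $M$. They extended this to multicell networks and the downlink in \cite{BHS18}, and distributed arrays were considered in \cite{SBH}. Under conditions of the same kind, Neumann \emph{et al.} \cite{Neumann} and Wennemo \emph{et al.} \cite{DISC} obtained unbounded SE with combiners that are linear in the pilot signal. These general conditions are only sufficient, and they leave out many channels. The bound on the spectral norm fails for low-rank channels whose energy grows with $M$, and even for a common far-field model of linear arrays \cite{Neumann}. Unbounded norms have been handled for particular models, namely linear arrays in \cite{Neumann} and randomly drawn sparse angular supports in \cite{Nam}. To our knowledge, no condition is known that is both necessary and sufficient for general covariance matrices.

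In this paper, we give such a condition, with no assumption on the covariance matrices. It follows from upper and lower bounds on the SE that hold for every $M$ and differ by a constant, so the growth rate is determined as well. Section~\ref{sec:single} treats any number of UEs on one pilot, which includes the setting of \cite{BHS17}. Section~\ref{sec:multi} treats multicell networks with arbitrary, possibly non-orthogonal, pilots. In both sections, the criterion reduces to a Frobenius distance when the spectral norms are bounded. Examples show that asymptotic linear independence is not necessary for unbounded SE and, without the norm bound, not sufficient either.

\textit{Notation:} We write $\|\cdot\|_F$ and $\|\cdot\|_2$ for the Frobenius and spectral norms, $^{\Tt}$ and $^{\Ht}$ for the transpose and conjugate transpose, and $\preceq$ for the positive semi-definite order. The identity matrix is $\I$, its $i$th column is $\vect{e}_i$, and $x^+=\max(x,0)$. The circularly symmetric Gaussian distribution with covariance matrix $\R$ is $\CN(\vect{0},\R)$. We write $a=\Theta(b)$ if $a/b$ stays between two positive constants.

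\section{Pilot Contamination in a Single-Pilot Scenario}
\label{sec:single}

Consider a BS with $M$ antennas that receives signals from the UEs in $\mathcal{U}=\{1,\ldots,N\}$. In each coherence block, the channels are independent and distributed as
\begin{equation}
\vect{h}_i\sim\CN(\vect{0},\R_i),\quad i\in\mathcal{U}.
\end{equation}
The covariance matrices are known at the BS. They are arbitrary positive semi-definite matrices and may depend on $M$ in any way.

\subsection{Channel Estimation}

All UEs send the same unit-norm pilot with signal-to-noise ratio (SNR) $\rtr>0$. After correlating with the pilot and scaling, the BS has
\begin{equation}
\vect{y}^p=\sum_{i=1}^N\vect{h}_i+\frac{\vect{n}^p}{\sqrt{\rtr}},\qquad \vect{n}^p\sim\CN(\vect{0},\I).
\end{equation}
This vector has the covariance matrix $\Q=\sum_i\R_i+\I/\rtr$. The following lemma is standard \cite{Book}.

\begin{lemma}\label{lem:est}
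The MMSE estimate of $\vect{h}_i$ is $\hh_i=\R_i\Q^{-1}\vect{y}^p$, with covariance matrix $\vect{\Phi}_i=\R_i\Q^{-1}\R_i$. The errors $\tilde{\vect{h}}_i=\vect{h}_i-\hh_i$ are jointly independent of $\vect{y}^p$, and $\tilde{\vect{h}}_i\sim\CN(\vect{0},\R_i-\vect{\Phi}_i)$.
\end{lemma}

\subsection{Data Detection}

The received data signal is $\vect{y}=\sqrt{\rho}\sum_i\vect{h}_ix_i+\vect{n}$, where $\rho>0$ is the SNR and the symbols $x_i\sim\CN(0,1)$ and noise $\vect{n}\sim\CN(\vect{0},\I)$ are independent. Define
\begin{equation}\label{eq:Z}
\Z=\sum_{i=1}^N(\R_i-\vect{\Phi}_i)+\frac{1}{\rho}\I.
\end{equation}
The largest effective signal-to-interference-plus-noise ratio (SINR) that a combining vector $\vect{v}$ can give to UE~$k$ is
\begin{align}
\gamma_k&=\max_{\vect{v}\ne\vect{0}}\frac{|\vect{v}^{\Ht}\hh_k|^2}{\vect{v}^{\Ht}\big(\sum_{i\ne k}\hh_i\hh_i^{\Ht}+\Z\big)\vect{v}}\label{eq:max}\\
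&=\hh_k^{\Ht}\Big(\sum_{i\ne k}\hh_i\hh_i^{\Ht}+\Z\Big)^{-1}\hh_k.\label{eq:gamma}
\end{align}
It is attained by the MMSE combiner $\vect{v}_k=(\sum_i\hh_i\hh_i^{\Ht}+\Z)^{-1}\hh_k$. As in \cite{BHS17}, we study the achievable SE
\begin{equation}\label{eq:SE}
\SE_k=\E\{\log_2(1+\gamma_k)\}\quad\textrm{[bit/s/Hz]},
\end{equation}
leaving out the constant factor that accounts for the pilot overhead. We compare $\gamma_k$ with the deterministic number $\delta_k$ defined by
\begin{equation}\label{eq:delta}
1+\delta_k=\min_{\substack{\bl\in\mathbb{C}^N\\ \lambda_k=1}}\|\bl\|^2+\Big\|\Z^{-\frac12}\Big(\sum_{i=1}^N\lambda_i\R_i\Big)\Q^{-\frac12}\Big\|_F^2.
\end{equation}
It measures how well the other covariance matrices can cancel $\R_k$, with a penalty on large coefficients. The trace in \cite[Assumption~2]{BHS17} is an unpenalized version of it. By the matrix inversion lemma, $\delta_k$ is also the single-pilot case of the deterministic SINR that is derived as an approximation in \cite{DISC}, under bounded spectral norms. Our first main result is that $\delta_k$ always governs the SE.

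\begin{theorem}\label{th:single}
Let $\kappa=\max(1,\rtr/\rho)$. For all $M$, all $N$, and all covariance matrices,
\begin{equation}\label{eq:th1}
0\le\log_2(1+\delta_k)-\SE_k\le\log_2(50\kappa N^2).
\end{equation}
If $N$, $\rho$, and $\rtr$ are fixed and $M\to\infty$, then the following are equivalent: (i) $\delta_k\to\infty$; (ii) $\SE_k\to\infty$; (iii) $\gamma_k\to\infty$ in probability.
\end{theorem}
\begin{IEEEproof}
See Appendix~B.
\end{IEEEproof}

In this generality, (iii) cannot be replaced by almost sure (a.s.) divergence. For $\R_1=M\vect{e}_1\vect{e}_1^{\Tt}$ and $\R_2=M\vect{e}_2\vect{e}_2^{\Tt}$, the SINR $\gamma_1$ is exponentially distributed with mean $\Theta(M)$. If the channels are drawn independently for each $M$, the Borel--Cantelli lemma shows that a.s.\ $\gamma_1\le1$ infinitely often.

\subsection{Interpretation and Generality}

We first return to the setting of \cite{BHS17}.

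\begin{corollary}\label{cor:two}
Let $N=2$, fix $\rho$ and $\rtr$, and suppose that $\liminf_M\tr(\R_i)/M>0$ and $\limsup_M\|\R_i\|_2<\infty$ for $i=1,2$. With $d=\min_{\lambda\in\mathbb{R}}\|\R_1-\lambda\R_2\|_F^2$, we have
\begin{equation}
\SE_1=\log_2(1+d)+O(1).
\end{equation}
If $d/(\ln M)^2\to\infty$, then also $\gamma_1\to\infty$ a.s.
\end{corollary}
\begin{IEEEproof}
See Appendix~D.
\end{IEEEproof}

Assumption~2 of \cite{BHS17} implies $\liminf_M d/M>0$, because $\Q^{-1}\preceq\rtr\I$ and $\Z^{-1}\preceq\rho\I$. Corollary~\ref{cor:two} therefore contains the main theorem of \cite{BHS17}, and it shows that $d\to\infty$, at any speed, is the exact requirement for $\SE_1\to\infty$. In the examples below, $\rho=\rtr=1$.

\begin{example}
Let $\R_2=\I$ and let $\R_1$ be diagonal, with $m$ entries equal to $2$ and the others equal to $1$. This case is considered in \cite{BHS17}, whose theorem applies when $m$ and $M-m$ are both $\Theta(M)$. Since $d=m(M-m)/M$, we obtain for every $m$ that
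\begin{equation}
\SE_1=\log_2\big(1+\min(m,M-m)\big)+O(1).
\end{equation}
\end{example}

The next two examples have unbounded spectral norms.

\begin{example}
Let $\R_1=\I$ and $\R_2=\I+t\vect{e}_1\vect{e}_1^{\Tt}$ with $t\ge0$, so the UEs differ at a single antenna. Evaluating \eqref{eq:delta} gives
\begin{equation}
\delta_1=\min_\lambda\;|\lambda|^2+\frac{(M-1)|1-\lambda|^2}{7}+\frac{|1-\lambda(1+t)|^2}{7+4t}.
\end{equation}
Trying $\lambda\in\{0,1\}$ for an upper bound, and distinguishing whether $|1-\lambda|\ge1/2$ for a lower bound, we find that $1+\delta_1=\Theta(\min(M,1+t))$. Hence, $\SE_1\to\infty$ whenever $t\to\infty$. The SINR of the optimal bilinear equalizer in \cite{Neumann} is given by \eqref{eq:delta} with $\Z$ replaced by $\R_1+\R_2+\I$, and it is at most $2$ in this example.
\end{example}

\begin{example}
Let $\R_1=M\diag(2,1,0,\ldots,0)$ and $\R_2=M\diag(1,1,0,\ldots,0)$. The traces grow linearly and $d=M^2/2$, so the matrices are asymptotically linearly independent in the sense of \cite{BHS18}. However, $\Z\succeq\R_1-\vect{\Phi}_1$ gives
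\begin{equation}
\delta_1\le\tr(\Z^{-1}\vect{\Phi}_1)\le\frac{2M}{M+1}+\frac{M}{M+1}<3,
\end{equation}
so $\SE_1<2$ for all $M$. The norm bound can thus not simply be deleted from the theorems in \cite{BHS18}.
\end{example}

Finally, we show that the gap in \eqref{eq:th1} must grow as $\log N$.

\begin{example}\label{ex:gap}
Let $M$ be even, $N=M+1$, and $t=\sqrt{M}$. Take $\R_i=t\vect{e}_i\vect{e}_i^{\Tt}$ for $i\le M$, and let $\R_N$ be block diagonal with $2\times2$ all-one blocks. For $i\le M$, estimating $\vect{h}_i$ from the $i$th entry of $\vect{y}^p$ shows that $\R_i-\vect{\Phi}_i\preceq2\vect{e}_i\vect{e}_i^{\Tt}$. Hence, $\I\preceq\Z\preceq5\I$, while $\Q\preceq(t+3)\I$. No choice of $\bl$ cancels the $M$ off-diagonal ones of $\R_N$, so
\begin{equation}
\delta_N\ge\frac{M}{5(t+3)}\ge\frac{\sqrt{M}}{20}.
\end{equation}
Put $\vect{z}=\Q^{-1}\vect{y}^p$ and let $m'$ be the other index in the block of $m$. From \eqref{eq:gamma} and $\Z\succeq\I$,
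\begin{equation}
\gamma_N\le\sum_{m=1}^M\frac{|z_m+z_{m'}|^2}{1+t^2|z_m|^2}.
\end{equation}
Here, $z_m$ has variance $\Theta(1/t)$. Given $z_m$, the entry $z_{m'}$ has mean $-z_m/(t+2)$ and variance $1/(t+2)$. Each term therefore has mean at most
\begin{equation}
\frac{1}{t^2}+\frac1t\,\E\Big\{\frac{1}{1+t^2|z_m|^2}\Big\}=O\Big(\frac{\ln t}{t^2}\Big).
\end{equation}
Thus, $\E\{\gamma_N\}=O(\ln M)$ and the gap in \eqref{eq:th1} is at least $\frac12\log_2N-\log_2\log_2N-O(1)$.
\end{example}

\section{Pilot Contamination in a Multicell Scenario}
\label{sec:multi}

We now consider $L$ cells with $K$ UEs each. We focus on one BS and omit its index, so that $\vect{h}_1,\ldots,\vect{h}_N$ are its channels from all the $N=LK$ UEs in the network. UE~$i$ sends an arbitrary pilot $\bph_i\in\mathbb{C}^{\tau_p}$, and the stacked and scaled pilot signal is
\begin{equation}
\vect{y}^p=\sum_{i=1}^N\bph_i\otimes\vect{h}_i+\frac{\vect{n}^p}{\sqrt{\rtr}}.
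\end{equation}
Unequal transmit powers can be absorbed into $\R_i$ and $\bph_i$. With $\Q=\sum_i\bph_i\bph_i^{\Ht}\otimes\R_i+\I/\rtr$, the MMSE estimates are $\hh_i=(\bph_i^{\Ht}\otimes\R_i)\Q^{-1}\vect{y}^p$, and
\begin{equation}
\vect{\Upsilon}_{il}=\E\{\hh_i\hh_l^{\Ht}\}=(\bph_i^{\Ht}\otimes\R_i)\Q^{-1}(\bph_l\otimes\R_l).
\end{equation}
Setting $\vect{\Phi}_i=\vect{\Upsilon}_{ii}$, the expressions \eqref{eq:Z}--\eqref{eq:SE} remain valid and describe multicell MMSE (M-MMSE) combining.

The direct extension of \eqref{eq:delta} is
\begin{equation}\label{eq:deltagen}
1+\delta_k=\min_{\lambda_k=1}\|\bl\|^2+\E\Big\{\Big\|\Z^{-\frac12}\sum_i\lambda_i\hh_i\Big\|^2\Big\}.
\end{equation}
It no longer determines the SE, since UEs on different pilots may compete for a few spatial dimensions (see Example~\ref{ex:rank}). Instead, for each $\mathcal{S}\subseteq\mathcal{U}$ we define
\begin{equation}\label{eq:Psi}
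\Psi(\mathcal{S})=\inf_{\vect{0}\prec\vect{P}\preceq\I}\log_2\frac{\det\big(\Z+\sum_{i,l\in\mathcal{S}}P_{il}\vect{\Upsilon}_{il}\big)}{\det(\Z)\det(\vect{P})}
\end{equation}
and $\Psi(\emptyset)=0$. The variable $\vect{P}$ is a Hermitian matrix indexed by $\mathcal{S}$, so its size does not depend on $M$. The matrix $\Z$ is the same for all $\mathcal{S}$. Our second main result is the following.

\begin{theorem}\label{th:multi}
Let $\Delta_k=\Psi(\mathcal{U})-\Psi(\mathcal{U}\setminus\{k\})$. For all $M$, $N$, covariance matrices, pilots, and SNRs, M-MMSE combining gives
\begin{equation}\label{eq:th2}
|\SE_k-\Delta_k|\le N(2\log_2N+27).
\end{equation}
If $N$ is fixed and $M\to\infty$, then the following are equivalent: (i) $\Delta_k\to\infty$; (ii) $\SE_k\to\infty$; (iii) $\gamma_k\to\infty$ in probability.
\end{theorem}
\begin{IEEEproof}
See Appendix~C.
\end{IEEEproof}

The program \eqref{eq:Psi} is a regularized form of Gurvits' capacity of a completely positive map \cite{Gurvits04}, whose connection to large random matrices is studied in \cite{Mai}. Large-system approximations of the mutual information of correlated Gaussian channels are also available \cite{Zhuang}. Theorem~\ref{th:multi} is of a different nature, because it holds in fixed dimensions and at every SNR.

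The proof shows that $\Psi(\mathcal{S})$ approximates an expected log-determinant. This is false for general Gaussian matrices. A $3\times3$ skew-symmetric matrix with independent $\CN(0,t)$ entries above the diagonal has rank two, so its expected log-determinant is $2\log_2t+O(1)$ as $t\to\infty$, while the corresponding program is at least $3\log_2t$. What rules out such behavior here is that the estimates differ from the \emph{independent} true channels by errors that are already counted in $\Z$.

Under the assumptions made in earlier work, the criterion is simpler and the gap does not depend on the number of UEs.

\begin{corollary}\label{cor:bounded}
Suppose that the pilots have unit norm and are pairwise equal or orthogonal, and that $\|\sum_i\R_i\|_2\le b$ for some $b>0$. Let $\mathcal{P}_k$ be the set of UEs with the pilot $\bph_k$, and define
\begin{equation}\label{eq:dk}
1+d_k=\min_{\bl\in\mathbb{R}^{\mathcal{P}_k},\,\lambda_k=1}\|\bl\|^2+\Big\|\sum_{i\in\mathcal{P}_k}\lambda_i\R_i\Big\|_F^2.
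\end{equation}
Then $|\SE_k-\log_2(1+d_k)|$ is bounded by a constant that depends only on $b$, $\rho$, and $\rtr$. If these three are fixed and $d_k/(\ln M)^2\to\infty$, then $\gamma_k\to\infty$ a.s.
\end{corollary}
\begin{IEEEproof}
See Appendix~D.
\end{IEEEproof}

The lower bound on $\SE_k$ in this corollary can also be deduced from the finite-$M$ SINR expression in \cite{Neumann}. The uplink theorem of \cite{BHS18} is the case $d_k=\Theta(M)$. The sufficiency part of Theorem~\ref{th:multi} also carries over to the downlink.

\begin{corollary}\label{cor:dl}
Fix $N$ and suppose that $\Delta_k\to\infty$ for every UE~$k$, with $\Delta_k$ computed at its serving BS. Then M-MMSE precoding, with a suitable allocation of the total power $N\rho$, makes the downlink SE of every UE tend to infinity.
\end{corollary}
\begin{IEEEproof}
See Appendix~D.
\end{IEEEproof}

\subsection{Examples}

\begin{example}\label{ex:rank}
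Let $\rho=\rtr=1$, let the $N$ pilots be orthonormal, and let every $\R_i$ be $M$ times the same orthogonal projection of fixed rank $r\ge1$. With $t=M^2/((N+1)M+1)$, we have $\delta_k=rt\to\infty$. For a given trace, the best $\vect{P}$ in \eqref{eq:Psi} is a scaled identity matrix. With $n=|\mathcal{S}|$, this gives
\begin{align}
\Psi(\mathcal{S})&=\inf_{0<p\le1}r\log_2(1+ntp)-n\log_2p\notag\\
&=\min(n,r)\log_2M+O(1).
\end{align}
Hence, $\SE_k=\log_2M+O(1)$ if $r\ge N$, while $\SE_k$ is bounded if $r<N$. The formula in Theorem~\ref{th:single} thus fails for multiple pilots.
\end{example}

\begin{example}
Let three UEs share a pilot. Suppose that $\R_1$ and $\R_2$ satisfy the assumptions of Corollary~\ref{cor:two} with $d=\Theta(M)$, and let $\R_3=\R_2+\eta\R_1$ with $0<\eta\le1$. The matrix in \eqref{eq:dk} is $(1+\eta\lambda_3)\R_1+(\lambda_2+\lambda_3)\R_2$. It vanishes for $\lambda_2=-\lambda_3=1/\eta$, while its squared norm is at least $d/4$ if $|\lambda_3|\le1/(2\eta)$. Therefore, $d_1=\Theta(\min(M,\eta^{-2}))$. If $\eta\to0$, then $\SE_1\to\infty$ although $\R_1$ lies in the span of $\R_2$ and $\R_3$ for every $M$.
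\end{example}

\section{Conclusion}

For any fixed number of UEs and any covariance matrices, the SE with MMSE combining is within a constant of an explicit function of the channel statistics. It therefore grows without bound exactly when that function does. Asymptotic linear independence with bounded spectral norms is one of many ways in which this can happen. Our upper bounds concern the SE in \eqref{eq:SE}, and hence every combining vector in \eqref{eq:max}, but they are not upper bounds on the Shannon capacity. The gap in Theorem~\ref{th:single} has the optimal order in $N$. We do not know the optimal order of the gap in Theorem~\ref{th:multi}.

\section*{Appendix A: Useful Results}

By a \emph{Gaussian matrix} we mean $\A=\sum_jw_j\vect{G}_j$, where the $\vect{G}_j$ are finitely many fixed matrices and the $w_j$ are independent $\CN(0,1)$ variables. For an $M\times n$ matrix $\A$, let
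\begin{align*}
U(\A)&=\ln\det(\I+\A^{\Ht}\A),\qquad \X_{\A}=(\I+\A^{\Ht}\A)^{-1},\\
\vect{T}_{\A}&=(\I+\A\A^{\Ht})^{-1}=\I-\A\X_{\A}\A^{\Ht}.
\end{align*}
For the Gaussian matrix $\A=\Z^{-1/2}[\hh_1\,\ldots\,\hh_N]$, the matrix inversion lemma and Cramer's rule give
\begin{align}
1+\gamma_k&=\frac{1}{[\X_{\A}]_{kk}}=\min_{\lambda_k=1}\bl^{\Ht}(\I+\A^{\Ht}\A)\bl,\label{eq:schur}\\
\ln(1+\gamma_k)&=U(\A)-U(\A_{\mathcal{U}\setminus\{k\}}),\label{eq:ratio}
\end{align}
where $\A_{\mathcal{S}}$ consists of the columns with indices in $\mathcal{S}$.

\begin{lemma}\label{lem:conc}
If $\A$ is a Gaussian matrix with $n$ columns and $U=U(\A)$, then
\begin{equation}
\E\{(U-\E\{U\})^+\}=\E\{(\E\{U\}-U)^+\}\le2n.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\vect{m}_j(\A)$ be the vector of all $j\times j$ minors of $\A$, with $\vect{m}_0=1$. The Cauchy--Binet formula gives $e^{U(\A)}=\sum_{j=0}^n\|\vect{m}_j(\A)\|^2$. Let $\A'$ be an independent copy of $\A$, and let $(s,t)$ be independent of both and uniform on the unit sphere of $\mathbb{C}^2$. Then $s\A+t\A'$ has the same distribution as $\A$.

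Condition on $\A,\A'$ and choose $j$ with $\|\vect{m}_j(\A')\|^2\ge e^{U(\A')}/(n+1)$. The function
\[
q(s,t)=\vect{m}_j(\A')^{\Ht}\vect{m}_j(s\A+t\A')/\|\vect{m}_j(\A')\|
\]
is a homogeneous polynomial of degree $j$, and $|q(s,t)|^2\le e^{U(s\A+t\A')}$. Factor it as $q=c\prod_{l=1}^j(\alpha_ls+\beta_lt)$ with $|\alpha_l|^2+|\beta_l|^2=1$. Then $|c|\ge|q(0,1)|=\|\vect{m}_j(\A')\|$. Each $|\alpha_ls+\beta_lt|^2$ is uniform on $[0,1]$, so its logarithm has mean $-1$. Thus,
\begin{align*}
\E_{s,t}\{U(s\A+t\A')\}&\ge U(\A')-\ln(n+1)-n\\&\ge U(\A')-2n.
\end{align*}
By symmetry, the same bound holds with $U(\A)$ on the right. Taking the larger of the two and averaging gives $\E\{(U(\A')-U(\A))^+\}\le2n$. Jensen's inequality over $\A$ completes the proof.
\end{IEEEproof}

By \eqref{eq:ratio} and Lemma~\ref{lem:conc}, the mean absolute deviation of $\ln(1+\gamma_k)$ is at most $8N$. Markov's inequality then shows that (ii) and (iii) are equivalent in both theorems.

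The next lemma is a quantitative analogue of an observation of Flanders \cite{Flanders}: in a linear space of matrices, every element maps the kernel of an element of maximal rank into the range of that element.

\begin{lemma}\label{lem:stein}
Let $\A=\sum_jw_j\vect{G}_j$ be a Gaussian matrix with $n$ columns. Define the linear map $\vect{\Gamma}(\vect{T})=\sum_j\vect{G}_j^{\Ht}\vect{T}\vect{G}_j$, which equals $\E\{\A^{\Ht}\vect{T}\A\}$ for deterministic $\vect{T}$. Then
\begin{equation}
\E\{\tr(\X_{\A}\vect{\Gamma}(\vect{T}_{\A}))\}\le n.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $n\ge\tr(\X_{\A}\A^{\Ht}\A)=\sum_jw_j^*f_j$ with $f_j=\tr(\X_{\A}\vect{G}_j^{\Ht}\A)$. Gaussian integration by parts gives $\E\{w_j^*f_j\}=\E\{\partial f_j/\partial w_j\}$. Since $\partial\X_{\A}/\partial w_j=-\X_{\A}\A^{\Ht}\vect{G}_j\X_{\A}$,
\begin{align*}
\frac{\partial f_j}{\partial w_j}&=\tr(\X_{\A}\vect{G}_j^{\Ht}\vect{G}_j)-\tr(\X_{\A}\vect{G}_j^{\Ht}\A\X_{\A}\A^{\Ht}\vect{G}_j)\\
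&=\tr(\X_{\A}\vect{G}_j^{\Ht}\vect{T}_{\A}\vect{G}_j).
\end{align*}
Summing over $j$ gives the result.
\end{IEEEproof}

\begin{lemma}[Gurvits \cite{Gurvits06}; in this form {\cite[Theorem~1.1]{Anari}}]\label{lem:gurvits}
Let $p(z_1,\ldots,z_n)$ be a polynomial with nonnegative coefficients that is stable, i.e., nonzero whenever all $z_i$ have positive imaginary parts. Its coefficient of $z_1\cdots z_n$ is at least $e^{-n}\inf_{\vect{z}>0}p(\vect{z})/(z_1\cdots z_n)$.
\end{lemma}

Lemma~\ref{lem:gurvits} applies to $\det(\I+\sum_iz_i\vect{K}_i)$ for any $\vect{K}_i\succeq\vect{0}$, and to products of such polynomials \cite{Borcea}. The next lemma combines it, in the manner of \cite{Anari,Straszak}, with an argument of Barvinok \cite{Barvinok}.

\begin{lemma}\label{lem:indep}
Let $\vect{C}$ have $n$ independent columns $\vect{c}_i\sim\CN(\vect{0},\vect{K}_i)$, let $\W\succ\vect{0}$, and put $\vect{D}_{\vect{z}}=\diag(z_1,\ldots,z_n)$. Then
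\begin{multline}
\E\{\ln\det(\W+\vect{C}^{\Ht}\vect{C})\}+3n\\
\ge\inf_{\vect{z}>0}\ln\Big[\det\Big(\I+\sum_iz_i\vect{K}_i\Big)\det(\vect{D}_{\vect{z}}^{-1}+\W)\Big].\label{eq:indep}
\end{multline}
\end{lemma}
\begin{IEEEproof}
Expand $F=\det(\W+\vect{C}^{\Ht}\vect{C})$ in products of minors of $\W$ and $\vect{C}^{\Ht}\vect{C}$. The columns have independent uniform phases, so only principal minors contribute to the mean:
\[
\E\{F\}=\sum_{\mathcal{I}}\det(\W_{\mathcal{I}^c,\mathcal{I}^c})\,\E\{\det(\vect{C}_{\mathcal{I}}^{\Ht}\vect{C}_{\mathcal{I}})\}.
\]
The last determinant is the coefficient of $\prod_{i\in\mathcal{I}}z_i$ in $\det(\I+\sum_iz_i\vect{c}_i\vect{c}_i^{\Ht})$. This coefficient is linear in each of the matrices $\vect{c}_i\vect{c}_i^{\Ht}$, $i\in\mathcal{I}$, so taking its mean replaces them by $\vect{K}_i$. Hence, $\E\{F\}$ is the coefficient of $z_1\cdots z_n$ in
\[
\det\Big(\I+\sum_iz_i\vect{K}_i\Big)\det(\I+\W^{\frac12}\vect{D}_{\vect{z}}\W^{\frac12}).
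\]
By Lemma~\ref{lem:gurvits}, $\ln\E\{F\}+n$ is at least the infimum in \eqref{eq:indep}.

It remains to show that $\E\{\ln F\}\ge\ln\E\{F\}-2n$. For $g\sim\CN(0,1)$, $\mu\in\mathbb{C}$, and $\sigma\ge0$, averaging first over the phase of $g$ gives
\begin{align*}
\E\{\ln|\mu+\sigma g|^2\}&\ge\max(\ln|\mu|^2,\ln\sigma^2-0.58)\\
&\ge\ln\E\{|\mu+\sigma g|^2\}-2.
\end{align*}
By concavity of the logarithm, the same loss of at most $2$ holds for any sum of such squares, whether or not they are independent. Now, $F$ is the sum of the squared magnitudes of the $n\times n$ minors of $\W^{1/2}$ stacked on $\vect{C}$, and each minor is affine in $\vect{c}_j$. Therefore, $F_j=\E\{F\,|\,\vect{c}_1,\ldots,\vect{c}_j\}$ is a positive semi-definite Hermitian form in $(1,\vect{c}_j)$, and so it is a sum of such squares. This gives $\E\{\ln F_j\}\ge\E\{\ln F_{j-1}\}-2$, and we sum over $j$.
\end{IEEEproof}

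\section*{Appendix B: Proof of Theorem~\ref{th:single}}

We begin with a lemma that holds for arbitrary pilots. Let $\A=\Z^{-1/2}[\hh_1\,\ldots\,\hh_N]$ and $\X=\X_{\A}$, and let $\delta_k$ be given by \eqref{eq:deltagen}, which agrees with \eqref{eq:delta} for a single pilot.

\begin{lemma}\label{lem:key}
We have $\E\{\gamma_k\}\le\delta_k$. Moreover, let $\vect{D}=\diag(\epsilon_1,\ldots,\epsilon_N)\succ\vect{0}$ satisfy $\sum_i\epsilon_i\vect{\Phi}_i\preceq\Z$. Then there is a nonnegative polynomial $\Lambda$ of degree at most four in real Gaussian variables such that
\begin{equation}\label{eq:key}
\frac{1}{1+\gamma_k}\le\Lambda\big(1+\|\vect{D}^{-\frac12}\X\vect{D}^{-\frac12}\|_2\big),\quad \E\{\Lambda\}\le\frac{2}{1+\delta_k}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first claim follows by inserting the minimizer of \eqref{eq:deltagen} into \eqref{eq:schur}. For the second, write the $i$th column of $\A$ as $\vect{F}_i\vect{w}$ with $\vect{w}=\Q^{-1/2}\vect{y}^p\sim\CN(\vect{0},\I)$. Then $\vect{F}_i\vect{F}_i^{\Ht}=\Z^{-1/2}\vect{\Phi}_i\Z^{-1/2}$, so $\sum_i\epsilon_i\vect{F}_i\vect{F}_i^{\Ht}\preceq\I$. Define
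\begin{align*}
\bar{\vect{G}}&=\E\{\A^{\Ht}\A\},&\vect{a}&=(\I+\bar{\vect{G}})^{-1}\vect{e}_k,\\
\alpha&=\vect{a}^{\Ht}(\I+\A^{\Ht}\A)\vect{a},&\bxi&=(\A^{\Ht}\A-\bar{\vect{G}})\vect{a},
\end{align*}
and $\Lambda=\alpha+\bxi^{\Ht}\vect{D}\bxi$. We have $\E\{\alpha\}=[(\I+\bar{\vect{G}})^{-1}]_{kk}=1/(1+\delta_k)$. With $\vect{F}=\sum_la_l\vect{F}_l$, the entry $\xi_i$ is the centered quadratic form $\vect{w}^{\Ht}\vect{F}_i^{\Ht}\vect{F}\vect{w}-\tr(\vect{F}_i^{\Ht}\vect{F})$. Its variance is $\|\vect{F}_i^{\Ht}\vect{F}\|_F^2$, so
\[
\E\{\bxi^{\Ht}\vect{D}\bxi\}\le\|\vect{F}\|_F^2=\vect{a}^{\Ht}\bar{\vect{G}}\vect{a}\le\E\{\alpha\}.
\]
This bounds $\E\{\Lambda\}$. Finally, $\vect{e}_k=\X^{-1}\vect{a}-\bxi$ implies
\[
\sqrt{X_{kk}}=\|\X^{\frac12}\vect{e}_k\|\le\sqrt{\alpha}+\|\X^{\frac12}\vect{D}^{-\frac12}\|_2\|\vect{D}^{\frac12}\bxi\|.
\]
The Cauchy--Schwarz inequality and \eqref{eq:schur} give \eqref{eq:key}.
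\end{IEEEproof}

The left inequality in \eqref{eq:th1} follows from $\E\{\gamma_k\}\le\delta_k$ and Jensen's inequality. For the right inequality, choose
\begin{equation}\label{eq:eps}
\epsilon_i=\min_{\vect{u}^{\Ht}\Q\vect{u}=1}\vect{u}^{\Ht}(\Q-\R_i)\vect{u}\in(0,1].
\end{equation}
Then $\R_i\preceq(1-\epsilon_i)\Q$, which implies $\vect{\Phi}_i\preceq(1-\epsilon_i)\R_i$. Thus, $\epsilon_i\vect{\Phi}_i\preceq\epsilon_i\R_i\preceq\R_i-\vect{\Phi}_i$, and Lemma~\ref{lem:key} applies. The norm in \eqref{eq:key} is at most the trace $Y=\sum_iX_{ii}/\epsilon_i$.

To bound $X_{ii}=1/(1+\gamma_i)$, we use the minimizer $\vect{u}_i$ of \eqref{eq:eps} as the combining vector of UE~$i$. It satisfies $\R_i\vect{u}_i=(1-\epsilon_i)\Q\vect{u}_i$, so
\[
\vect{u}_i^{\Ht}\hh_i=(1-\epsilon_i)g_i,\qquad g_i=\vect{u}_i^{\Ht}\vect{y}^p\sim\CN(0,1).
\]
The corresponding denominator $\theta_i$ in \eqref{eq:max} has the mean
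\begin{align*}
\E\{\theta_i\}&=\vect{u}_i^{\Ht}\Big(\sum_{l\ne i}\R_l+\frac1\rho\I\Big)\vect{u}_i+\vect{u}_i^{\Ht}(\R_i-\vect{\Phi}_i)\vect{u}_i\\
&\le\kappa\epsilon_i+\epsilon_i(1-\epsilon_i)\le2\kappa\epsilon_i.
\end{align*}
If $\epsilon_i\le1/2$, then $X_{ii}\le4\theta_i/|g_i|^2$ and we set $Y_i=4\theta_i/\epsilon_i$. Otherwise, $X_{ii}/\epsilon_i\le2$ and we set $Y_i=2$. In both cases, $\E\{Y_i\}\le8\kappa$, and
\[
1+Y\le\nu\Big(1+\sum_iY_i\Big),\qquad\nu=\max\big(1,\max_i|g_i|^{-2}\big).
\]
The union bound gives $\Pr(\ln\nu>s)\le\min(1,Ne^{-s})$ for $s\ge0$, so $\E\{\ln\nu\}\le\ln(eN)$. Taking logarithms in \eqref{eq:key} and using Jensen's inequality, we get
\[
-\E\{\ln(1+\gamma_k)\}\le\ln\frac{2}{1+\delta_k}+\ln(eN)+\ln(9\kappa N).
\]
Since $18e<50$, this proves \eqref{eq:th1}, and hence the equivalence of (i) and (ii). The equivalence with (iii) was shown after Lemma~\ref{lem:conc}.

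\section*{Appendix C: Proof of Theorem~\ref{th:multi}}

Fix a set $\mathcal{S}$ of $n\ge1$ UEs. In this appendix, $\A$ and $\tilde{\A}$ are the matrices with the columns $\Z^{-1/2}\hh_i$ and $\Z^{-1/2}\tilde{\vect{h}}_i$ for $i\in\mathcal{S}$. We only use three facts about them: they are independent Gaussian matrices, $\A+\tilde{\A}$ has independent columns, and $\E\{\tilde{\A}\tilde{\A}^{\Ht}\}\preceq\I$. Put $U=U(\A)$ and
\[
\psi=\Psi(\mathcal{S})\ln2=\inf_{\vect{0}\prec\vect{P}\preceq\I}\ln\frac{\det(\I+\E\{\A\vect{P}\A^{\Ht}\})}{\det(\vect{P})}.
\]
We will prove that
\begin{equation}\label{eq:goal}
0\le\psi-\E\{U\}\le n(2\ln n+18.4).
\end{equation}
Applying this to $\mathcal{U}$ and $\mathcal{U}\setminus\{k\}$ in \eqref{eq:ratio} gives \eqref{eq:th2}, because $18.4/\ln2<27$. The equivalences then follow as in Appendix~B.

For $\vect{0}\prec\vect{P}\preceq\I$, we have
\[
e^U\le\det(\vect{P}^{-1}+\A^{\Ht}\A)=\frac{\det(\I+\A\vect{P}\A^{\Ht})}{\det(\vect{P})},
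\]
so Jensen's inequality gives $\E\{U\}\le\psi$. For the other direction, we find a subspace whose dimension is bounded in terms of $n$ and outside of which the Gram matrix can be replaced by its mean. Inside the subspace, the estimates can be replaced by the true channels.

\emph{Step 1: Choice of the subspace.} Let $r=8n$, let $\A^{(0)}=\A,\A^{(1)},\ldots,\A^{(r)}$ be independent copies of $\A$, and write $\X_j=\X_{\A^{(j)}}$. Let $\vect{\Pi}$ be the orthogonal projection onto the span of the columns of $\A^{(1)},\ldots,\A^{(r)}$. Its rank is at most $8n^2$. Put $\vect{\Gamma}_\perp=\vect{\Gamma}(\I-\vect{\Pi})$, with the map $\vect{\Gamma}$ from Lemma~\ref{lem:stein}.

For $j\ge1$, the matrix $\vect{T}_{\A^{(j)}}$ acts as the identity on the range of $\I-\vect{\Pi}$, so $\I-\vect{\Pi}\preceq\vect{T}_{\A^{(j)}}$. Lemma~\ref{lem:stein} then gives $\E\{\tr(\X_j\vect{\Gamma}_\perp)\}\le n$. By Markov's inequality, with probability at least $3/4$,
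\begin{equation}\label{eq:event1}
\sum_{j=1}^r\tr(\X_j\vect{\Gamma}_\perp)\le4rn=32n^2.
\end{equation}
Next, let $\vect{\Sigma}=\sum_{j=0}^r\X_j$. The numbers $\tr(\vect{\Sigma}^{-1}\X_j)$ are nonnegative, identically distributed, and sum to $n$. Each has the mean $n/(r+1)<1/8$. With probability at least $3/4$, we thus have $\tr(\vect{\Sigma}^{-1}\X_0)\le1/2$. This implies $\X_0\preceq\vect{\Sigma}/2$, that is, $\X_0\preceq\sum_{j=1}^r\X_j$. Together with \eqref{eq:event1}, we find that the event
\begin{equation}\label{eq:event}
\tr(\X_{\A}\vect{\Gamma}_\perp)\le32n^2
\end{equation}
has probability at least $1/2$. Since $\vect{\Pi}$ is independent of $\A$, there is a realization of $\vect{\Pi}$ for which \eqref{eq:event} has probability at least $1/2$ with respect to $\A$ alone. We fix this realization, so that $\vect{\Pi}$ and $\W=\I+\vect{\Gamma}_\perp$ are deterministic from now on.

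\emph{Step 2: Adding the mean Gram matrix.} Let
\[
V=\ln\det(\W+\A^{\Ht}\A)=\ln\det(\W)+U(\A\W^{-\frac12}).
\]
On the event \eqref{eq:event}, the inequality of arithmetic and geometric means gives
\[
V-U=\ln\det(\I+\X_{\A}\vect{\Gamma}_\perp)\le n\ln(1+32n).
\]
Write $\E\{V-U\}=(\E\{V\}-V)+(V-U)+(U-\E\{U\})$ and take the conditional mean given this event. Lemma~\ref{lem:conc} applies to both $U$ and $V$, so the first and last terms contribute at most $4n$ each. Hence,
\begin{equation}\label{eq:step2}
\E\{V\}\le\E\{U\}+8n+n\ln(1+32n).
\end{equation}

\emph{Step 3: Passing to independent columns.} The matrix $\vect{C}=\vect{\Pi}(\A+\tilde{\A})$ has independent columns, whose covariance matrices we denote by $\vect{K}_i$. Since $\vect{C}^{\Ht}\vect{C}\preceq2\A^{\Ht}\A+2\tilde{\A}^{\Ht}\vect{\Pi}\tilde{\A}$ and $\W+\A^{\Ht}\A\succeq\I$,
\[
\ln\det(\W+\vect{C}^{\Ht}\vect{C})\le n\ln2+V+n\ln\Big(1+\frac{\|\vect{\Pi}\tilde{\A}\|_F^2}{n}\Big).
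\]
Moreover, $\E\{\|\vect{\Pi}\tilde{\A}\|_F^2\}\le\tr(\vect{\Pi})\le8n^2$. By Jensen's inequality,
\begin{equation}\label{eq:step3}
\E\{\ln\det(\W+\vect{C}^{\Ht}\vect{C})\}\le\E\{V\}+n\ln(2+16n).
\end{equation}

\emph{Step 4: Comparison with $\psi$.} For any $\vect{z}>0$, let $\vect{P}=(\vect{D}_{\vect{z}}^{-1}+\W)^{-1}$ and $\vect{S}=\E\{\A\vect{P}\A^{\Ht}\}$. Then $\vect{P}\preceq\W^{-1}\preceq\I$ and $\vect{P}\preceq\vect{D}_{\vect{z}}$. Since $\A$ and $\tilde{\A}$ are independent,
\begin{align*}
\vect{\Pi}\vect{S}\vect{\Pi}&\preceq\E\{\vect{\Pi}\A\vect{D}_{\vect{z}}\A^{\Ht}\vect{\Pi}\}\preceq\sum_iz_i\vect{K}_i,\\
\tr((\I-\vect{\Pi})\vect{S})&=\tr(\vect{P}\vect{\Gamma}_\perp)\le\tr(\W^{-1}\vect{\Gamma}_\perp)\le n.
\end{align*}
Fischer's inequality bounds $\det(\I+\vect{S})$ by the product of the determinants of its two diagonal blocks with respect to $\vect{\Pi}$. It yields $\det(\I+\vect{S})\le e^n\det(\I+\sum_iz_i\vect{K}_i)$, and so
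\[
\psi\le n+\ln\Big[\det\Big(\I+\sum_iz_i\vect{K}_i\Big)\det(\vect{D}_{\vect{z}}^{-1}+\W)\Big].
\]
Taking the infimum over $\vect{z}$ and using Lemma~\ref{lem:indep}, \eqref{eq:step3}, and \eqref{eq:step2}, we arrive at
\[
\psi\le\E\{U\}+12n+n\ln\big((2+16n)(1+32n)\big).
\]
The last product is at most $594n^2$, and $12+\ln594<18.4$. This proves \eqref{eq:goal}.

\section*{Appendix D: Proofs of the Corollaries}

\emph{Corollary~\ref{cor:bounded}:} Estimates that belong to different pilots are independent, so the minimizer in \eqref{eq:deltagen} is supported on $\mathcal{P}_k$. Hence, $\delta_k$ is given by \eqref{eq:delta} with the sum restricted to $\mathcal{P}_k$ and with $\Q$ replaced by $\sum_{i\in\mathcal{P}_k}\R_i+\I/\rtr$. The eigenvalues of this matrix lie in $[1/\rtr,b+1/\rtr]$, and those of $\Z$ lie in $[1/\rho,b+1/\rho]$. Since the $\R_i$ are Hermitian, allowing complex coefficients does not change the minimum in \eqref{eq:dk}. It follows that
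\[
\min\Big(1,\frac{1}{(b+\frac1\rho)(b+\frac{1}{\rtr})}\Big)\le\frac{1+\delta_k}{1+d_k}\le\max(1,\rho\rtr).
\]
As $\sum_i\vect{\Phi}_i\preceq b\I\preceq\rho b\Z$, Lemma~\ref{lem:key} applies with $\epsilon_i=1/(\rho b)$. Using $\X\preceq\I$, we obtain
\begin{equation}\label{eq:bdd}
\frac{1}{1+\gamma_k}\le(1+\rho b)\Lambda.
\end{equation}
Jensen's inequality now gives $0\le\log_2(1+\delta_k)-\SE_k\le\log_2(2+2\rho b)$, which proves the first claim.

By Gaussian hypercontractivity \cite[Ch.~5]{Janson}, there is an absolute constant $c$ such that every nonnegative polynomial $\Lambda$ of degree at most four satisfies $\E\{\Lambda^q\}^{1/q}\le cq^2\E\{\Lambda\}$ for $q\ge2$. With $q=2\ln M$, Markov's inequality gives $\Pr(\Lambda>ecq^2\E\{\Lambda\})\le M^{-2}$. By the Borel--Cantelli lemma and \eqref{eq:bdd}, a.s.\ $1+\gamma_k\ge c'(1+d_k)/(\ln M)^2$ for all large $M$, where $c'>0$ depends only on $b$, $\rho$, and $\rtr$. This proves the second claim.

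\emph{Corollary~\ref{cor:two}:} The minimizer in the definition of $d$ is $\lambda=\tr(\R_1\R_2)/\|\R_2\|_F^2$. It is bounded, because $\tr(\R_1\R_2)=O(M)$ and $\|\R_2\|_F^2\ge\tr(\R_2)^2/M$. Thus, $d\le d_1\le d+O(1)$, and Corollary~\ref{cor:bounded} applies.

\emph{Corollary~\ref{cor:dl}:} Let $\vect{v}_k$ be the M-MMSE combiner of UE~$k$ at its serving BS, and let $\vect{y}$ be the signal received there. By Theorem~\ref{th:multi}(iii) and bounded convergence,
\[
\E\{|x_k-\vect{v}_k^{\Ht}\vect{y}/\sqrt{\rho}|^2\}=\E\{1/(1+\gamma_k)\}\to0.
\]
The use-and-then-forget SINR $\varsigma_k$ of this combiner satisfies $1/(1+\varsigma_k)=\min_{c\in\mathbb{C}}\E\{|x_k-c\,\vect{v}_k^{\Ht}\vect{y}|^2\}$, so $\varsigma_k\to\infty$ for every $k$. Uplink--downlink duality \cite[Theorem~4.8]{Book} states that, for any combiners and with equal noise powers on the two links, the precoders $\vect{v}_k/\sqrt{\E\{\|\vect{v}_k\|^2\}}$ attain the downlink SEs $\log_2(1+\varsigma_k)$ with some power allocation that has the same total power as in the uplink. This completes the proof.

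\end{document}
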